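\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}

\title[The Steklov estimate for critical metrics]{A short proof of the sharp Steklov estimate for critical metrics of the volume functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Di\'ogenes, Gon\c{c}alves and Ribeiro Jr that $p_1\geq H/(n-1)$ on a compact, non-static $V$-static manifold with connected boundary and nonnegative scalar curvature, with equality only for Euclidean balls. The estimate comes from one vector field that vanishes on the boundary. The rigidity comes from differentiating the $V$-static equation along the gradient of an eigenfunction. No Reilly-type formula, Obata theorem or classification of critical metrics is used.
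\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $(M^n,g)$, $n\geq 2$, be a compact Riemannian manifold with nonempty boundary $\partial M$. As usual, $M$ is connected and all data are smooth up to the boundary. The triple $(M^n,g,f)$ is a \emph{$V$-static manifold} when, for some constant $\kappa$,
\begin{equation}\label{eqVS}
\begin{cases}
-(\Delta f)g+\nabla^2f-fRic=\kappa g & \text{in } M,\\
f>0 & \text{in } int(M),\\
f=0 & \text{on } \partial M.
\end{cases}
\end{equation}
Miao and Tam \cite{MT09,MT11} and Corvino, Eichmair and Miao \cite{CEM} were led to this system by varying the volume among metrics with a given constant scalar curvature and a given boundary metric. The basic example is the Euclidean ball of radius $r$, with $f=(r^2-|x|^2)/2$ and $\kappa=n-1$.

Let $\nu$ be the outward unit normal of $\partial M$. The Steklov eigenvalues $0=p_0<p_1\leq p_2\leq\cdots$ are the numbers $p$ for which
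\begin{equation}\label{eqStek}
\Delta u=0 \ \text{ in } M,\qquad \frac{\partial u}{\partial\nu}=p\,u \ \text{ on } \partial M
\end{equation}
has a nonzero solution $u\in C^\infty(M)$; see the survey \cite{GP}. Payne \cite{Payne} bounded $p_1$ from below by the minimum of the boundary curvature for convex planar domains. Escobar \cite{Escobar} conjectured the analogous bound, in terms of the principal curvatures, for manifolds with $Ric\geq0$. Xia and Xiong \cite{XX} proved it for nonnegative sectional curvature, and counterexamples to the full conjecture have recently appeared \cite{GH,SWW}.

In the $V$-static setting, Di\'ogenes, Gon\c{c}alves and Ribeiro Jr \cite{DGR} showed that a sign condition on the scalar curvature $R$ is enough. The purpose of this article is to simplify the proof of their result, which we now state. Here $H$ is the mean curvature of $\partial M$, that is, the trace of $Y\mapsto\nabla_Y\nu$.

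\begin{theorem}[{\cite[Theorem 1]{DGR}}]\label{thmA}
Let $(M^n,g,f)$ be a compact $V$-static manifold such that $\partial M$ is connected, $\kappa\neq0$ and $R\geq0$. Then
\begin{equation}\label{ineqA}
p_1\geq\frac{H}{n-1},
\end{equation}
and equality occurs exactly when $(M^n,g)$ is isometric to the Euclidean ball of radius $1/p_1$.
\end{theorem}

The theorem is stated in \cite{DGR} for $n\geq3$. The proof below works for all $n\geq2$, and it also adapts to disconnected boundaries (Remark~\ref{remA}). For scalar flat metrics the bound takes an isoperimetric form.

\begin{corollary}[{\cite[Corollary 1]{DGR}}]\label{corA}
If $(M^n,g,f)$ is a compact $V$-static manifold with $\partial M$ connected and $R=0$, then
\[
p_1\geq\frac{|\partial M|}{n\,Vol(M)},
\]
with equality exactly for Euclidean balls.
\end{corollary}

In \cite{DGR}, inequality \eqref{ineqA} is read off from an integral identity, obtained by combining the generalized Reilly formula of Qiu and Xia \cite{QX} with the formulas of Bochner and Green. For the equality case, Obata's theorem \cite{Obata} shows that $\partial M$ is a round sphere, the Gauss equation gives $Ric(\nu,\nu)=0$, and \cite[Proposition~1]{BDRR} is applied. That proposition rests in turn on the constancy of $R$, on an integral formula for the traceless Ricci tensor, and on the classification of Einstein critical metrics in \cite{MT11}.

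Our main simplification is to replace this chain by a local observation: \emph{a scalar flat $V$-static metric with $\kappa\neq0$ and a nonzero parallel vector field is Ricci flat} (Lemma~\ref{lemA}). It follows from the standard device of differentiating an equation along a Killing field. The Hessian of $f$ is then a constant multiple of $g$, and the exponential map at the maximum point of $f$ is the required isometry. The intrinsic geometry of $\partial M$ plays no role.

For the inequality, we compute the divergence of one vector field, chosen to vanish on $\partial M$, so that no boundary integral appears. The resulting identity \eqref{eqKey} is the one in \cite{DGR}, and only its derivation is different. It is also a case of a weighted identity that Xia and Xiong \cite[Section~4]{XX} had obtained from the Qiu--Xia formula and a Pohozaev identity. Their equality case likewise produces a parallel gradient, but their analysis of it assumes $Ric\geq0$, which is not available here.

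\vspace{0.3cm}

Section~\ref{prelim} collects the consequences of \eqref{eqVS} that we need and proves two lemmas for the equality case. Theorem~\ref{thmA} and Corollary~\ref{corA} are proved in Section~\ref{proofs}.

\section{Background}\label{prelim}

We first derive some known formulas (cf. \cite[Theorem~7]{MT09}). Put $a=\kappa/(n-1)$. The trace of \eqref{eqVS} is
\begin{equation}\label{eqLap}
\Delta f=-na-\frac{Rf}{n-1},
\end{equation}
so the tensor equation can be written as
\begin{equation}\label{eqHess}
fRic-\nabla^2f=\Big(a+\frac{Rf}{n-1}\Big)g.
\end{equation}
Along $\partial M$ we have $\nabla f=-c\,\nu$ for some function $c\geq0$. Differentiating in a direction $Y$ tangent to $\partial M$, and using \eqref{eqHess} with $f=0$, we get
\[
aY=Y(c)\,\nu+c\,\nabla_Y\nu .
\]
The normal part says that $c$ is constant on each component of $\partial M$. The trace of the tangential part says that $\kappa=cH$. Hence, when $\kappa\neq0$,
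\begin{equation}\label{eqH}
c>0\qquad\text{and}\qquad\frac{H}{n-1}=\frac ac .
\end{equation}

\subsection{Parallel vector fields}
The following lemma is the key to the equality case.

\begin{lemma}\label{lemA}
Suppose that $\nabla^2f=fRic-ag$ for a constant $a\neq0$, and that $M$ carries a nonzero parallel vector field $\xi$. Then $Ric=0$.
\end{lemma}

\begin{proof}
Let $\varphi=\langle\nabla f,\xi\rangle$. Since $\xi$ is parallel, $Ric(\xi,\cdot)=0$ and
\[
d\varphi=\nabla^2f(\xi,\cdot)=-a\langle\xi,\cdot\rangle .
\]
Thus $\nabla^2\varphi=0$, and $d\varphi$ vanishes nowhere. The local flow of $\xi$ in $int(M)$ consists of isometries, so the Lie derivative along $\xi$ annihilates $g$ and $Ric$ and commutes with $\nabla^2$. Applying it to $\nabla^2f=fRic-ag$ gives
\[
\varphi\,Ric=\nabla^2\varphi=0 .
\]
As $d\varphi$ vanishes nowhere, the set $\{\varphi\neq0\}$ is dense. Therefore $Ric=0$.
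\end{proof}

\subsection{A characterization of the ball}
The next lemma is classical; see Tashiro \cite{Tashiro} for complete manifolds and Reilly \cite{Reilly} for manifolds with boundary. To keep the article self-contained, we include the usual Jacobi field argument (cf. \cite{WY}).

\begin{lemma}\label{lemB}
Let $M$ be compact and connected, with $f>0$ in $int(M)$ and $f=0$ on $\partial M$. If $\nabla^2f=-ag$ for a constant $a>0$, then $(M,g)$ is isometric to a Euclidean ball.
\end{lemma}

\begin{proof}
Let $o$ be a maximum point of $f$, and write $f(o)=ar^2/2$ with $r>0$. Along a geodesic $\gamma(t)=\exp_o(tv)$, the field $\nabla f+at\gamma'$ is parallel and vanishes at $t=0$. Hence
\begin{equation}\label{eqGeo}
\nabla f(\gamma(t))=-at\,\gamma'(t)\qquad\text{and}\qquad f(\gamma(t))=\frac a2\big(r^2-t^2|v|^2\big).
\end{equation}
By compactness, $\gamma$ continues until it meets $\partial M=f^{-1}(0)$, and this happens exactly when $t|v|=r$. So $\exp_o$ is defined on the closed ball $B\subset T_oM$ of radius $r$, and it maps interior to interior and boundary to boundary.

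Varying $v$ in a direction $w$ in the first equation of \eqref{eqGeo} gives $J=tJ'$, where $J(t)=(d\exp_o)_{tv}(tw)$. Thus $J/t$ is parallel for $t>0$. It tends to $w$ as $t\to0$, so $|(d\exp_o)_v(w)|=|w|$. Therefore $\exp_o\colon B\to M$ is a local isometry. It is a covering map, because $B$ is compact and $M$ is connected. By the second equation of \eqref{eqGeo}, the only preimage of $o$ is $0$. The covering thus has one sheet and is an isometry.
\end{proof}

\section{Proof of the Main Results}\label{proofs}

\subsection{Proof of Theorem \ref{thmA}}

\begin{proof}
Let $u$ be an eigenfunction of \eqref{eqStek} for $p_1$, and define
\[
X=\frac f2\,\nabla|\nabla u|^2-\big(\langle\nabla f,\nabla u\rangle+cp_1u\big)\nabla u .
\]
On $\partial M$ we have $f=0$ and $\langle\nabla f,\nabla u\rangle=-cp_1u$, so $X=0$ there. Since $\Delta u=0$, Bochner's formula reads $\frac12\Delta|\nabla u|^2=|\nabla^2u|^2+Ric(\nabla u,\nabla u)$. Together with \eqref{eqHess}, it gives
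\begin{align*}
\dv X&=f|\nabla^2u|^2+fRic(\nabla u,\nabla u)+\nabla^2u(\nabla u,\nabla f)\\
&\qquad-\nabla^2f(\nabla u,\nabla u)-\nabla^2u(\nabla u,\nabla f)-cp_1|\nabla u|^2\\
&=f|\nabla^2u|^2+\Big(\frac{Rf}{n-1}+a-cp_1\Big)|\nabla u|^2 .
\end{align*}
By the divergence theorem,
\begin{equation}\label{eqKey}
(cp_1-a)\int_M|\nabla u|^2\,dV_g=\int_Mf\Big(|\nabla^2u|^2+\frac{R}{n-1}|\nabla u|^2\Big)dV_g .
\end{equation}
The right-hand side is nonnegative and $u$ is not constant, so $cp_1\geq a$. By \eqref{eqH}, this is \eqref{ineqA}.

Assume now that equality holds, so that $a=cp_1>0$. Then \eqref{eqKey} forces $\nabla^2u=0$ and $R|\nabla u|^2=0$. Hence $\nabla u$ is a nonzero parallel field, $R=0$, and \eqref{eqHess} becomes $\nabla^2f=fRic-ag$. Lemma~\ref{lemA} gives $Ric=0$, so $\nabla^2f=-ag$. By Lemma~\ref{lemB}, $(M,g)$ is a Euclidean ball, and its radius is $(n-1)/H=1/p_1$.

Conversely, a Euclidean ball of radius $r$ has $p_1=1/r=H/(n-1)$.
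\end{proof}

\begin{remark}\label{remA}
Suppose that $\kappa>0$ and $R\geq0$, but allow $\partial M$ to have several components $\Sigma_i$. Let $c_i$ be the value of $|\nabla f|$ on $\Sigma_i$, and define $X$ with $c=\max_ic_i$. Then $\langle X,\nu\rangle=(c_i-c)p_1^2u^2\leq0$ on $\Sigma_i$, so \eqref{eqKey} holds with $\geq$ in place of $=$. The rest of the proof is unchanged. It gives $(n-1)p_1\geq\min_{\partial M}H$, with equality exactly for Euclidean balls.
\end{remark}

\subsection{Proof of Corollary \ref{corA}}

\begin{proof}
We argue as in \cite{DGR}. By \eqref{eqLap}, $\Delta f=-na$. Since $f$ is positive inside $M$ and zero on $\partial M$, it is not subharmonic, so $a>0$ and Theorem~\ref{thmA} applies. Integrating $\Delta f=-na$ gives $c\,|\partial M|=na\,Vol(M)$. In view of \eqref{eqH}, the right-hand side of \eqref{ineqA} therefore equals $|\partial M|/(n\,Vol(M))$.
\end{proof}

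\begin{thebibliography}{99}

\bibitem{BDRR} R. Batista, R. Di\'ogenes, M. Ranieri and E. Ribeiro Jr, \emph{Critical metrics of the volume functional on compact three-manifolds with smooth boundary}, J. Geom. Anal. \textbf{27} (2017), 1530--1547.

\bibitem{CEM} J. Corvino, M. Eichmair and P. Miao, \emph{Deformation of scalar curvature and volume}, Math. Ann. \textbf{357} (2013), 551--584.

\bibitem{DGR} R. Di\'ogenes, J. Gon\c{c}alves and E. Ribeiro Jr, \emph{Spectral properties for critical metrics of the volume functional}, arXiv:2609.18717 (2026).

\bibitem{Escobar} J. F. Escobar, \emph{An isoperimetric inequality and the first Steklov eigenvalue}, J. Funct. Anal. \textbf{165} (1999), 101--116.

\bibitem{GH} A. Girouard and T. H\'eli\`ere, \emph{An elementary counterexample to Escobar's Steklov conjecture on the three-ball}, arXiv:2608.25214 (2026).

\bibitem{GP} A. Girouard and I. Polterovich, \emph{Spectral geometry of the Steklov problem}, J. Spectr. Theory \textbf{7} (2017), 321--359.

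\bibitem{MT09} P. Miao and L.-F. Tam, \emph{On the volume functional of compact manifolds with boundary with constant scalar curvature}, Calc. Var. Partial Differential Equations \textbf{36} (2009), 141--171.

\bibitem{MT11} P. Miao and L.-F. Tam, \emph{Einstein and conformally flat critical metrics of the volume functional}, Trans. Amer. Math. Soc. \textbf{363} (2011), 2907--2937.

\bibitem{Obata} M. Obata, \emph{Certain conditions for a Riemannian manifold to be isometric with a sphere}, J. Math. Soc. Japan \textbf{14} (1962), 333--340.

\bibitem{Payne} L. E. Payne, \emph{Some isoperimetric inequalities for harmonic functions}, SIAM J. Math. Anal. \textbf{1} (1970), 354--359.

\bibitem{QX} G. Qiu and C. Xia, \emph{A generalization of Reilly's formula and its applications to a new Heintze--Karcher type inequality}, Int. Math. Res. Not. IMRN (2015), no.~17, 7608--7619.

\bibitem{Reilly} R. C. Reilly, \emph{Geometric applications of the solvability of Neumann problems on a Riemannian manifold}, Arch. Rational Mech. Anal. \textbf{75} (1980), 23--29.

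\bibitem{SWW} J. Sun, L. Wang and T. Wang, \emph{Counterexamples to Escobar's conjecture}, arXiv:2608.23063 (2026).

\bibitem{Tashiro} Y. Tashiro, \emph{Complete Riemannian manifolds and some vector fields}, Trans. Amer. Math. Soc. \textbf{117} (1965), 251--275.

\bibitem{WY} G. Wu and R. Ye, \emph{A note on Obata's rigidity theorem I}, arXiv:1203.5307 (2012).

\bibitem{XX} C. Xia and C. Xiong, \emph{Escobar's conjecture on a sharp lower bound for the first nonzero Steklov eigenvalue}, Peking Math. J. \textbf{7} (2024), 759--778; arXiv:1907.07340.

\end{thebibliography}

\end{document}
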